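\documentclass[twocolumn,pra,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eq}[1]{\begin{equation}\begin{aligned}#1\end{aligned}\end{equation}}
\newcommand{\iu}{\text{i}}
\newcommand{\eu}{\text{e}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pur}{\mathcal{P}}
\newcommand{\hr}{\hat{\rho}}

\begin{document}

\title{The largest quadrature coherence scale that survives loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loss destroys coherence, and it is natural to ask how much a well-chosen state can retain. The quadrature coherence scale (QCS) measures this coherence and is accessible with two copies of a state and photon counting. It is known to stop certifying quantumness at $50\%$ loss. We determine how large it can be on the other side of that threshold. After transmission $\eta$, every state of any number of modes has QCS below $1/(1-\eta)$. This is the exact supremum for every $\eta>1/2$, and it is twice the Gaussian limit. For one mode we bracket the maximum by explicit formulas. For one, four, and twelve modes we find the exponentially small gap to the ceiling at low loss, showing that hexagonal, $E_8$, and Leech grid states are asymptotically optimal. We also settle the conjecture that purity is log-convex under loss: it holds for all pure single-mode states and for all single-mode states beyond $50\%$ loss, but it is false in general. A QCS measurement thus certifies both quantumness and transmission.
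\end{abstract}

\maketitle

\section{Introduction}
Coherence between distant points of phase space is among the clearest signs that light is quantum, and among the first to disappear when photons go missing. The quadrature coherence scale (QCS) measures how far such coherence extends. Values above unity rule out any mixture of coherent states, and large values predict fast decoherence \cite{DeBievre2019,HertzDeBievre2020}.

The QCS can be read from the photon statistics of two interfering copies of a state \cite{Griffet2023}. Goldberg, Thekkadath, and Heshami did so on the Borealis processor \cite{Goldberg2023}, where the outcome was governed by loss. They derived the QCS of lossy Gaussian states and found that pure ones stop being certifiably quantum at transmission $\eta=1/2$. They also suggested that the QCS might quantify transmission as well as coherence. The same threshold was later seen for cat and Gottesman--Kitaev--Preskill (GKP) states \cite{HGH2024}. Lupu-Gladstein \textit{et al.} \cite{Lupu2024} and Hertz \textit{et al.} \cite{Hertz2025} then proved that no state has QCS above unity when $\eta\leq1/2$, and that the purity of an initially pure state is convex in $\eta$. The latter work conjectured that the purity of every single-mode state is even log-convex.

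These results say when the QCS can exceed unity, but not by how much. To our knowledge, its size at $\eta>1/2$ has only been studied for particular families of states. Loss is known to cap the quantum Fisher information for displacements (see, e.g., Ref.~\cite{Grochowski2026}). However, that quantity agrees with the QCS only in special cases, such as pure and Gaussian states.

We optimize the QCS over all input states. The supremum over states and numbers of modes is exactly $1/(1-\eta)$ for every $\eta>1/2$. We then sharpen this for a single mode, and we use the Fourier method of sphere packing \cite{CohnElkies2003} to identify the best states at low loss. That method was brought to bosonic codes by Burchards \cite{Burchards2025}, whose pair of weight distributions we borrow. Finally, we disprove the log-convexity conjecture and prove it in two large regimes, which shows that the QCS of a pure single-mode state falls monotonically all the way to $50\%$ loss.

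\section{Mathematical Preliminaries}
We work with $n$ bosonic modes and displacement operators $\hat{D}(\beta)=\exp(\beta\cdot\hat{a}^\dagger-\beta^*\cdot\hat{a})$, $\beta\in\mathbb{C}^n$. Phase-space integrals use the measure $d\beta\equiv d^{2n}\beta/\pi^n$. A state $\hr$ has characteristic function $\chi(\beta)=\Tr[\hr\hat{D}(\beta)]$, purity $\Tr(\hr^2)=\int d\beta\,|\chi|^2$, and QCS \cite{DeBievre2019,HGH2024}
\eq{
\C^2(\hr)&=\frac{\sum_j\Tr\left([\hr,\hat{x}_j][\hat{x}_j,\hr]+[\hr,\hat{p}_j][\hat{p}_j,\hr]\right)}{2n\Tr(\hr^2)}\\
&=\frac{\int d\beta\,|\beta|^2|\chi(\beta)|^2}{n\int d\beta\,|\chi(\beta)|^2}.
}
Coherent states have $\C^2=1$.

We take Fourier transforms as
\eq{
\tilde{h}(\alpha)=\int d\beta\,h(\beta)\eu^{2\iu\im(\alpha\cdot\beta^*)},
}
so that $\eu^{-s|\beta|^2}$ becomes $s^{-n}\eu^{-|\alpha|^2/s}$. For radial functions this is the usual transform with kernel $\eu^{-2\pi\iu x\cdot y}$, written in terms of $\beta=\sqrt{\pi}x$. We regard radial functions as functions of $u=|\beta|^2$.

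Every state supplies a Fourier pair in which both members are nonnegative:
\eq{
g(\beta)=|\chi(\beta)|^2,\quad
\tilde{g}(\alpha)=\Tr\big[\hr\hat{D}(\alpha)\hr\hat{D}(\alpha)^\dagger\big].
\label{eq:pair}
}
The second formula holds because displacing a state multiplies $\chi$ by a plane wave. The two functions coincide for pure states, and their integrals over spheres are the weight distributions of Ref.~\cite{Burchards2025}. For $s>0$ define
\eq{
F(s)=\int d\beta\,g\,\eu^{-s|\beta|^2},\quad H(s)=\int d\alpha\,\tilde{g}\,\eu^{-s|\alpha|^2}.
}
Parseval's identity gives
\eq{
F(1/s)=s^nH(s).
\label{eq:parseval}
}

Loss with transmission $0<\eta<1$ in each mode takes $\hr$ to the state $\hr_\eta$ with characteristic function $\chi(\sqrt{\eta}\beta)\eu^{-(1-\eta)|\beta|^2/2}$. This state always has a finite QCS. In terms of the odds
\eq{
\sigma=\frac{\eta}{1-\eta}
}
that a photon survives, its purity is
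\eq{
\Pur(\eta)=\frac{F(1/\sigma)}{\eta^n}=\frac{H(\sigma)}{(1-\eta)^n}.
\label{eq:purity}
}
Differentiating the first expression gives the $n$-mode form of a known relation \cite{Hertz2025},
\eq{
\C^2(\hr_\eta)=1+\frac{\eta}{n}\frac{d\ln\Pur}{d\eta}.
\label{eq:rate}
}

Gaussian states provide the benchmark. For $\eta>1/2$, the QCS of lossy squeezed vacuum increases with the squeezing toward \cite{Goldberg2023}
\eq{
\C^2_{\mathrm{G}}(\eta)=\frac{1}{2(1-\eta)}.
\label{eq:gauss}
}
No other Gaussian state does better. Its QCS is $\Tr(\mathbf{V}^{-1})/4n$ for covariance matrix $\mathbf{V}$ \cite{HGH2024}, and every input covariance matrix dominates that of a pure Gaussian state, which is a product of squeezed states up to a passive transformation.

\section{Setup}
The measurement of Refs.~\cite{Griffet2023,Goldberg2023} sends two independent copies of a state onto balanced beam splitters, one per mode, and counts photons at the dark ports. Let $p_m$ be the probability of finding $m$ photons there in total when nothing is lost. The parity of $m$ is the eigenvalue of the operator that swaps the copies, so its mean is the purity. Uniform loss commutes with the beam splitters and removes each photon independently, which yields \cite{Lupu2024}
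\eq{
\Pur(\eta)=\sum_{m\geq0}p_m(1-2\eta)^m.
\label{eq:dark}
}
In particular, it does not matter whether the loss occurs at the source or in the detectors.

We use two known consequences of Eq.~\eqref{eq:dark} \cite{Lupu2024,Hertz2025}. First, $\Pur$ is nonincreasing for $\eta\leq1/2$, so $\C^2(\hr_\eta)\leq1$ there. Second,
\eq{
\Pur(1-\eta)\geq\Pur(\eta)\qquad(\eta\geq1/2),
\label{eq:reflect}
}
with equality for pure inputs, for which $m$ is always even.

Our goal is the largest value that this experiment can return,
\eq{
M_n(\eta)=\sup_{\hr}\C^2(\hr_\eta),
}
where the supremum runs over all $n$-mode states, pure or mixed, with no energy constraint. The above gives $M_n=1$ for $\eta\leq1/2$, so the open range is $\sigma>1$.

Our candidates for the optimum are GKP grid states \cite{GKP2001}. Call a lattice $\Lambda\subset\mathbb{C}^n$ self-dual if it consists of exactly those $\alpha$ for which $\im(\alpha\cdot\lambda^*)\in\pi\mathbb{Z}$ for all $\lambda\in\Lambda$. Write $u_0$ for the smallest nonzero value of $|\lambda|^2$ and $K$ for the number of vectors attaining it. Suitably scaled and oriented, three familiar lattices are self-dual \cite{BuserSarnak1994}:
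\eq{
&\text{hexagonal:}&&n=1,&&u_0=2\pi/\sqrt{3},&&K=6,\\
&E_8:&&n=4,&&u_0=2\pi,&&K=240,\\
&\text{Leech:}&&n=12,&&u_0=4\pi,&&K=196560.
\label{eq:lattices}
}
In each of these three cases there is a real radial Schwartz function $f$ with
\eq{
f(0)=\tilde{f}(0)=1,\quad \tilde{f}\geq0,\quad f(u)\leq0\ \text{ for }u\geq u_0.
\label{eq:magic}
}
This is Viazovska's theorem for $n=4$ \cite{Viazovska2017} and that of Cohn \textit{et al.} for $n=12$ \cite{CKMRV2017}. For $n=1$ it is, after rescaling, the main theorem of a recent computer-assisted preprint \cite{OpenAI2026}. Only Eq.~\eqref{eq:asymptotic} below depends on these functions.

\section{Results}
Insert the second expression of Eq.~\eqref{eq:purity} into Eq.~\eqref{eq:rate} and use $d\sigma/d\eta=(1-\eta)^{-2}$. The result is
\eq{
\C^2(\hr_\eta)=\frac{1-\delta}{1-\eta},\quad
\delta=\frac{\sigma\int d\alpha\,|\alpha|^2\,\tilde{g}\,\eu^{-\sigma|\alpha|^2}}{nH(\sigma)}.
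\label{eq:deficit}
}
The deficit $\delta$ is strictly positive, because $\tilde{g}$ is continuous, nonnegative, and nonzero at the origin. Every state therefore obeys
\eq{
\C^2(\hr_\eta)<\frac{1}{1-\eta}.
\label{eq:ceiling}
}
Coming close to this ceiling requires a state that any but the smallest displacements make nearly orthogonal to itself.

Random pure states have this property when there are many modes. Averaging over them gives (see Appendix~\ref{app:random})
\eq{
\frac{\sigma^n}{1+\sigma^n}\,\frac{1}{1-\eta}\leq M_n(\eta)\leq\frac{1}{1-\eta}.
\label{eq:sandwich}
}
The prefactor tends to one whenever $\sigma>1$, so
\eq{
\sup_nM_n(\eta)=\begin{cases}1,&\eta\leq1/2,\\[2pt] 1/(1-\eta),&\eta>1/2.\end{cases}
\label{eq:exact}
}
The optimum jumps from $1$ to $2$ at the $50\%$ threshold and is twice the Gaussian value at every higher transmission.

For a fixed number of modes we turn to grid states. For any self-dual lattice there are normalizable pure states whose deficits converge to (see Appendix~\ref{app:lattice})
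\eq{
\delta_\Lambda(\sigma)=\frac{\sigma}{n}\,\frac{\sum_{\lambda\in\Lambda}|\lambda|^2\eu^{-\sigma|\lambda|^2}}{\sum_{\lambda\in\Lambda}\eu^{-\sigma|\lambda|^2}}.
\label{eq:latticedeficit}
}
Hence $M_n(\eta)\geq(1-\delta_\Lambda)/(1-\eta)$. The hexagonal lattice has $|\lambda|^2=u_0(j^2+jk+k^2)$ for integers $j$ and $k$.

With one mode there is no jump at the threshold, and the ceiling can be lowered to nearly meet the hexagonal value. We prove in Appendix~\ref{app:single} that
\eq{
M_1(\eta)&\leq\frac{1}{1-\eta}\,\frac{(1+\tau)^2}{2(1+\tau^2)},\\
\tau&=\frac{3+\sqrt{33}}{\sqrt{24}}\tan\left(\frac{\sqrt{6}}{4}\ln\sigma\right).
\label{eq:single}
}
This holds from $\eta=1/2$, where it equals unity, until $\tau$ first reaches $1$ at $\eta\approx0.697$, where it joins Eq.~\eqref{eq:ceiling}. Table~\ref{tab:bounds} compares the bounds. They differ by at most about $2\%$ at the listed transmissions, and both lie well above the Gaussian limit.

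\begin{table}
\caption{Largest QCS of one mode after transmission $\eta$. The Gaussian limit is Eq.~\eqref{eq:gauss}. The true maximum $M_1$ lies between the last two columns, which are rounded outward. The lower bound uses Eq.~\eqref{eq:latticedeficit}; the upper bound is Eq.~\eqref{eq:single} in the first three rows and Eq.~\eqref{eq:ceiling} in the rest.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\eta$ & Gaussian limit & Hexagonal grid & Upper bound\\ \hline
0.55 & 1.111 & 1.566 & 1.579\\
0.60 & 1.250 & 2.155 & 2.190\\
0.65 & 1.429 & 2.721 & 2.778\\
0.70 & 1.667 & 3.297 & 3.334\\
0.80 & 2.500 & 4.999 & 5.000
\end{tabular}
\end{ruledtabular}
\end{table}

At low loss the deficit of any grid state is exponentially small in $\sigma$, and one can ask which state makes it smallest. For each of the three cases in Eq.~\eqref{eq:lattices}, we prove in Appendix~\ref{app:optimal} that
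\eq{
1-(1-\eta)M_n(\eta)=[1+o(1)]\,\frac{Ku_0}{n}\,\sigma\eu^{-u_0\sigma}
\label{eq:asymptotic}
}
as $\eta\to1$. The right-hand side is the leading term of $\delta_\Lambda$. No state, pure or mixed, can therefore improve on these grid states in either the exponent or the prefactor. For a single mode the smallest deficit is asymptotically $4\sqrt{3}\pi\sigma\eu^{-2\pi\sigma/\sqrt{3}}$.

We finally follow one fixed single-mode state as the loss varies. By Eq.~\eqref{eq:rate}, the conjecture $d^2\ln\Pur/d\eta^2\geq0$ of Ref.~\cite{Hertz2025} says that $[\C^2(\hr_\eta)-1]/\eta$ never decreases with $\eta$. We show in Appendix~\ref{app:convex} that two copies of any single-mode state have dark-port probabilities satisfying
\eq{
p_1^2\leq2p_0p_2.
\label{eq:p012}
}
From this we deduce that
\eq{
\frac{d^2\ln\Pur}{d\eta^2}\geq0\quad\text{for}\quad
\begin{cases}\text{all states},&0<\eta\leq1/2,\\ \text{pure states},&0<\eta<1.\end{cases}
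\label{eq:logconvex}
}
The pure-state statement strengthens the convexity theorem of Ref.~\cite{Lupu2024} and extends a result known for Fock states \cite{Rasa2019}. Convexity alone shows that the QCS crosses unity only at $\eta=1/2$. Log-convexity shows that it also increases monotonically for $\eta\geq1/2$, since $\C^2-1$ is then $\eta$ times a nonnegative, nondecreasing function.

The full conjecture, however, is false. Take
\eq{
\hr=\frac{4}{5}\ket{1}\bra{1}+\frac{1}{5}\ket{2}\bra{2}
}
and write $\ell=1-\eta$. The lossy state is diagonal, with populations $(4\ell+\ell^2)/5$, $(1-\ell)(4+2\ell)/5$, and $(1-\ell)^2/5$. Summing their squares gives
\eq{
25\Pur=17-20\ell+10\ell^2+12\ell^3+6\ell^4.
}
At $\ell=0$ we find $\Pur\Pur''-\Pur'^2=(17\times20-20^2)/625<0$. By continuity, $\ln\Pur$ is strictly concave on an interval of transmissions just below one.

\section{Discussion and conclusions}
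The QCS that survives loss has an exact ceiling, Eq.~\eqref{eq:exact}, which replaces the Gaussian formula of Ref.~\cite{Goldberg2023} by a statement about all states and extends the threshold theorem of Ref.~\cite{Hertz2025} to all transmissions. Gaussian states reach only half of it. A single mode already comes within about $1\%$ of it at $\eta=0.7$ if prepared in a hexagonal grid state.

Read in reverse, the ceiling confirms the suggestion that the QCS quantifies transmission. If two identical copies suffer the same loss and yield the value $\C^2$, then
\eq{
\eta>1-\frac{1}{\C^2}.
}
Here $\eta$ includes the detector efficiency, and nothing need be known about the input state or its energy. Observing $\C^2=10$ certifies more than $90\%$ transmission, where the earlier threshold would certify only $50\%$. By Eq.~\eqref{eq:exact}, no stronger conclusion holds for all inputs when $\C^2>2$. For one mode, Eq.~\eqref{eq:single} makes smaller values informative too: $\C^2=1.6$ certifies $\eta>0.55$.

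Approaching the ceiling has a price. Our grid states do so only as their energy grows and their purity after loss vanishes, while the variance of the measured QCS carries a factor $1/\Pur^2$ \cite{Goldberg2023}. The best QCS at a fixed energy or a fixed number of trials remains to be found.

Two further questions remain open. We have proved that the hexagonal grid is optimal only as $\eta\to1$, although Table~\ref{tab:bounds} suggests that it may be optimal for every $\eta>1/2$. Our counterexample also leaves room for the purity of every single-mode state to be convex, without being log-convex. That would give each mixed state a single loss threshold for certifiable quantumness, as Gaussian states are known to have.

\appendix

\section{Random pure states}
\label{app:random}
We adapt the standard calculation of the mean purity of a random state \cite{Lubkin1978}. Let $\hat{\theta}=\sum_k\theta_k\ket{k}\bra{k}$ be the $n$-mode thermal state with $\bar{n}$ photons per mode, whose purity after loss is $\Pur_\theta(\eta)=(1+2\bar{n}\eta)^{-n}$. Draw
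\eq{
\ket{\psi}=\sum_k\sqrt{\theta_k}\,\xi_k\ket{k}
}
with independent standard complex Gaussian variables $\xi_k$. Almost surely this vector is nonzero and has finite norm and energy.

Let $\hat{N}$ be the total dark-port photon number, so that the swap is $(-1)^{\hat{N}}$. Wick's theorem gives
\eq{
\mathbb{E}\big[(\ket{\psi}\bra{\psi})^{\otimes2}\big]=\big[1+(-1)^{\hat{N}}\big]\,\hat{\theta}^{\otimes2}.
}
Define $A_\psi(\eta)=\Tr[(\ket{\psi}\bra{\psi})^{\otimes2}(1-2\eta)^{\hat{N}}]$. By Eq.~\eqref{eq:dark}, this is $\|\psi\|^4$ times the purity of the normalized state after loss, and
\eq{
\mathbb{E}[A_\psi(\eta)]=\Pur_\theta(\eta)+\Pur_\theta(1-\eta).
}
We may differentiate under the average because $(1-2\eta)^{\hat{N}}$ and its derivative are locally uniformly bounded for $0<\eta<1$.

Put $c=\mathbb{E}[A_\psi']/\mathbb{E}[A_\psi]$. Since $A_\psi'-cA_\psi$ has mean zero and $A_\psi>0$, some realization has $A_\psi'/A_\psi\geq c$. Using Eq.~\eqref{eq:rate} and letting $\bar{n}\to\infty$,
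\eq{
M_n(\eta)&\geq1+\frac{\eta}{n}\frac{d}{d\eta}\ln\left[\eta^{-n}+(1-\eta)^{-n}\right]\\
&=1+\frac{\sigma^{n+1}-1}{1+\sigma^n}=\frac{(1+\sigma)\sigma^n}{1+\sigma^n}.
}
This is Eq.~\eqref{eq:sandwich}, because $1+\sigma=1/(1-\eta)$.

\section{Grid states}
\label{app:lattice}
For a self-dual $\Lambda$, the Hilbert space of $n$ modes has the following lattice, or Zak, representation \cite{Cartier1966,Zak1967}. Wave functions are functions on $\mathbb{C}^n$, square integrable over one cell, with
\eq{
\psi(z-\lambda)=s_\lambda\eu^{\iu\im(\lambda\cdot z^*)}\psi(z),\qquad\lambda\in\Lambda,
}
for fixed signs $s_\lambda=\pm1$. Displacements act as
\eq{
[\hat{D}(\beta)\psi](z)=\eu^{\iu\im(\beta\cdot z^*)}\psi(z-\beta).
}
In particular, $\hat{D}(\lambda)$ multiplies by $s_\lambda\eu^{2\iu\im(\lambda\cdot z^*)}$.

Choose a smooth function $\varphi\geq0$, supported in the unit ball, with $\int dy\,\varphi^2=1$. For small $\epsilon$, set $\psi_\epsilon(z)=\epsilon^{-n}\varphi(z/\epsilon)$ on the cell around the origin. Its characteristic function vanishes at distances greater than $2\epsilon$ from $\Lambda$. For $|b|\leq2$,
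\eq{
|\chi(\lambda+\epsilon b)|=\left|\int dy\,\varphi(y)\varphi(y-b)\eu^{\iu\epsilon\im[(2\lambda+\epsilon b)\cdot y^*]}\right|.
}
This is bounded by $R(b)=\int dy\,\varphi(y)\varphi(y-b)$ and tends to $R(b)$ as $\epsilon\to0$, for every $\lambda$. Dominated convergence then gives
\eq{
\epsilon^{-2n}\int d\beta\,g\,h\to\left(\int db\,R^2\right)\sum_{\lambda\in\Lambda}h(\lambda)
}
for any continuous $h$ with Gaussian decay. The state is pure, so $\tilde{g}=g$. Applying this limit to the numerator and denominator of Eq.~\eqref{eq:deficit} yields Eq.~\eqref{eq:latticedeficit}.

\section{Upper bound for one mode}
\label{app:single}
We derive a differential inequality for $\delta(\sigma)$. Let $w_k$ be the $k$th moment of $w=\sigma|\alpha|^2$ under the probability density $\tilde{g}\eu^{-w}/H(\sigma)$. Let $v_k$ be the $k$th moment of $v=|\beta|^2/\sigma$ under $g\eu^{-v}/F(1/\sigma)$. Then $w_1=\delta$, and
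\eq{
Y\equiv-\sigma\frac{d\delta}{d\sigma}=w_2-\delta^2-\delta.
}

Equation~\eqref{eq:parseval} at $s=\sigma/(1+z)$ reads
\eq{
\langle\eu^{-zv}\rangle=\frac{\langle\eu^{wz/(1+z)}\rangle}{1+z}=\sum_k(-z)^k\langle L_k(w)\rangle
}
for small $z$, where $L_k$ are the Laguerre polynomials. Comparing coefficients,
\eq{
v_1&=1-\delta,\qquad v_2=2-4\delta+w_2,\\
v_3&=6-18\delta+9w_2-w_3.
}
In particular $0<\delta<1$. Both $v$ and $w$ are nonnegative, so the Cauchy--Schwarz inequality gives $w_3\geq w_2^2/w_1$ and $v_3\geq v_2^2/v_1$. Adding these,
\eq{
\frac{w_2^2}{\delta}+\frac{(2-4\delta+w_2)^2}{1-\delta}\leq6-18\delta+9w_2.
}
Multiplying by $q=\delta(1-\delta)$ turns this into
\eq{
w_2^2-\delta(5-\delta)w_2-2\delta+8\delta^2-2\delta^3\leq0.
}
Substituting $w_2=Y+\delta+\delta^2$ gives $Y^2-3qY+2q^2-2q\leq0$, whence
\eq{
Y\leq\frac{3q+\sqrt{q^2+8q}}{2}.
}

Now write $1-2\delta=\sin\phi$ with $|\phi|<\pi/2$, so that $\cos\phi=2\sqrt{q}$. Since $q\leq1/4$,
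\eq{
\frac{d\phi}{d\ln\sigma}=\frac{Y}{\sqrt{q}}\leq\frac{3\cos\phi+\sqrt{33}}{4}.
}
At $\sigma=1$, the threshold result $\C^2\leq1$ means that $\delta\geq1/2$, or $\phi\leq0$. Integrating from there,
\eq{
\ln\sigma&\geq\int_0^{\phi}\frac{4\,d\phi'}{3\cos\phi'+\sqrt{33}}\\
&=\frac{4}{\sqrt{6}}\arctan\left(\frac{\sqrt{24}}{3+\sqrt{33}}\tan\frac{\phi}{2}\right).
}
Thus $\tan(\phi/2)\leq\tau$ throughout the stated range. Finally, $1-\delta=(1+\sin\phi)/2$ increases with $\phi$ and equals $(1+\tau)^2/[2(1+\tau^2)]$ when $\tan(\phi/2)=\tau$. This proves Eq.~\eqref{eq:single}.

\section{Optimality of grid states at low loss}
\label{app:optimal}
Equation~\eqref{eq:latticedeficit} shows that the left-hand side of Eq.~\eqref{eq:asymptotic} is at most the right-hand side. For the converse we bound the deficit of an arbitrary state from below, by testing $g$ and $\tilde{g}$ against a slightly dilated copy of the function $f$ in Eq.~\eqref{eq:magic}. All constants and error terms below depend only on $f$ and $\sigma$, never on the state.

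We first need the slope $\kappa=-f'(u_0)$. Poisson summation gives
\eq{
\sum_{\lambda\in\Lambda}f(t|\lambda|^2)=t^{-n}\sum_{\lambda\in\Lambda}\tilde{f}(|\lambda|^2/t).
}
At $t=1$, the signs in Eq.~\eqref{eq:magic} force every term with $\lambda\neq0$ to vanish \cite{CohnElkies2003}. Except for the zero of $f$ at $u_0$, these zeros are local extrema, so the derivatives vanish there as well. Differentiating at $t=1$ leaves $Ku_0f'(u_0)=-n$, that is,
\eq{
\kappa=\frac{n}{Ku_0}.
\label{eq:slope}
}

For a radial function $h$, define
\eq{
\mu[h]=\frac{\int d\beta\,g\,h}{H(\sigma)},\qquad\nu[h]=\frac{\int d\alpha\,\tilde{g}\,h}{H(\sigma)}.
}
Both functionals are positive, and $\nu[h]=\mu[\tilde{h}]$ for Schwartz functions. For $\sigma\geq1$ they satisfy
\eq{
&\nu[\eu^{-\sigma u}]=1,&&\nu[u\eu^{-\sigma u}]=n\delta/\sigma,\\
&\mu[\eu^{-\sigma u}]\geq1,&&\mu[\eu^{-u}]\leq\sigma^n.
\label{eq:facts}
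}
The first line restates the definitions. The third relation is Eq.~\eqref{eq:reflect}, because $\Pur(1-\eta)=(1-\eta)^{-n}F(\sigma)$. The fourth follows from $F(1)\leq F(1/\sigma)=\sigma^nH(\sigma)$.

Since $f$ and $\tilde{f}$ are radial Schwartz functions, there is an $L>0$ with $|f(u)-1|\leq Lu$ and $|\tilde{f}(u)-1|\leq Lu$ for all $u\geq0$. Set
\eq{
t=1-\frac{1}{\sigma u_0},
}
and take $\sigma$ large enough that $t\geq1/2$ and $\sigma\geq\max(1,4L)$. We will estimate $\nu[f(tu)]$ from both sides.

For the lower estimate, let $b=1/(4L)$. When $u\leq b$ we have $\tilde{f}(u/t)\geq1-2Lu\geq\eu^{-4Lu}\geq\eu^{-\sigma u}$. When $u>b$ we use only $\tilde{f}\geq0$. In both cases
\eq{
\tilde{f}(u/t)\geq\eu^{-\sigma u}-\eu^{-(\sigma-1)b}\eu^{-u}.
}
With Eq.~\eqref{eq:facts}, this gives
\eq{
\nu[f(tu)]&=t^{-n}\mu[\tilde{f}(u/t)]\\
&\geq t^{-n}\left(1-\sigma^n\eu^{-(\sigma-1)b}\right)\\
&\geq1+\frac{n}{\sigma u_0}[1-o(1)].
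\label{eq:lower}
}

For the upper estimate, we claim that
\eq{
f(tu)\leq\eu^{-\sigma u}+\frac{c_\sigma}{\sigma}\,u\,\eu^{-\sigma(u-u_0)}
\label{eq:pointwise}
}
for all $u\geq0$, with positive constants $c_\sigma\to\kappa/u_0$. There are three regions to check.

If $u\geq u_0/t$, the left-hand side is nonpositive and there is nothing to prove.

If $u\leq u_0/2$, then $f(tu)-\eu^{-\sigma u}\leq(L+\sigma)u$, while $\eu^{-\sigma(u-u_0)}\geq\eu^{\sigma u_0/2}$. It suffices that $c_\sigma\geq\sigma(L+\sigma)\eu^{-\sigma u_0/2}$, a quantity that tends to zero.

In the remaining region, $x=tu$ lies in $[u_0/4,u_0]$. On this interval Taylor's theorem supplies a constant $L'\geq0$ with
\eq{
\frac{f(x)}{x}\leq\frac{\kappa}{u_0}(u_0-x)+L'(u_0-x)^2.
}
Put $y=\sigma(u_0-x)\geq0$. Using $x\leq u$, $y\leq\eu^{y-1}$, and $y^2\leq\eu^y$, we obtain
\eq{
f(tu)\leq\frac{u}{\sigma}\left(\frac{\kappa}{u_0}+\frac{\eu L'}{\sigma}\right)\eu^{y-1}.
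}
Our choice of $t$ makes $y=\sigma(u_0-u)+u/u_0\leq\sigma(u_0-u)+1/t$. It therefore suffices that $c_\sigma\geq(\kappa/u_0+\eu L'/\sigma)\eu^{1/t-1}$, which tends to $\kappa/u_0$. Taking the larger of the two requirements proves the claim.

Applying $\nu$ to Eq.~\eqref{eq:pointwise} gives
\eq{
\nu[f(tu)]\leq1+\frac{nc_\sigma}{\sigma^2}\,\eu^{\sigma u_0}\,\delta.
}
Comparison with Eq.~\eqref{eq:lower} shows that $\delta\geq[1-o(1)]\sigma\eu^{-\sigma u_0}/\kappa$ for every state. Equation~\eqref{eq:slope} completes the proof of Eq.~\eqref{eq:asymptotic}.

\section{Log-convexity of the purity}
\label{app:convex}
Write a single-mode state as $\hr=\sum_j\ket{\psi_j}\bra{\psi_j}$ with unnormalized vectors. Collect their Bargmann functions \cite{Bargmann1961} into $\Psi(z)=(\psi_1(z),\psi_2(z),\dots)$. This is an entire function with values in $\ell^2$, since $\|\Psi(z)\|^2\leq\eu^{|z|^2}$.

Two copies are described by $\Psi(z_1)\otimes\Psi(z_2)$, and the beam splitter changes variables to $z_\pm=(z_1\pm z_2)/\sqrt{2}$. Projecting the dark port onto $m$ photons amounts to applying $\partial_{z_-}^m/\sqrt{m!}$ at $z_-=0$. Therefore
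\eq{
p_m=\frac{1}{2^mm!}\int dz_+\,\eu^{-|z_+|^2}\|B_m\|^2,
\label{eq:pm}
}
where, with all functions evaluated at $z_+/\sqrt{2}$,
\eq{
B_0&=\Psi\otimes\Psi,\\
B_1&=\Psi'\otimes\Psi-\Psi\otimes\Psi',\\
B_2&=\Psi''\otimes\Psi-2\Psi'\otimes\Psi'+\Psi\otimes\Psi''.
}

At a point where $\Psi\neq0$, let $V$ be the component of $\Psi'$ orthogonal to $\Psi$. Then $B_1=V\otimes\Psi-\Psi\otimes V$, so $\|B_1\|^2=2\|\Psi\|^2\|V\|^2$. Projecting both factors of $B_2$ orthogonally to $\Psi$ leaves $-2V\otimes V$, so $\|B_2\|\geq2\|V\|^2$. Consequently
\eq{
\|B_1\|^2\leq\|B_0\|\,\|B_2\|,
}
which also holds trivially where $\Psi=0$. Integrating as in Eq.~\eqref{eq:pm} and applying the Cauchy--Schwarz inequality gives $(2p_1)^2\leq p_0\cdot8p_2$. This is Eq.~\eqref{eq:p012}.

At $\eta=1/2$, Eq.~\eqref{eq:dark} gives $\Pur=p_0$, $\Pur'=-2p_1$, and $\Pur''=8p_2$. Equation~\eqref{eq:p012} is thus exactly the statement $\Pur\Pur''\geq\Pur'^2$ at that point, for every state.

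For $\eta_0<1/2$, apply this statement to the input $\hr_{2\eta_0}$. Transmissions multiply, so the purity of that input after transmission $\eta$ is $\Pur(2\eta_0\eta)$. Log-convexity of the latter at $\eta=1/2$ is log-convexity of $\Pur$ at $\eta_0$. For a pure input, the symmetry $\Pur(\eta)=\Pur(1-\eta)$ extends the result to $\eta>1/2$, which proves Eq.~\eqref{eq:logconvex}.

\end{document}
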